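\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rr}{\mathbb R}
\newcommand{\cc}{\mathbb C}
\newcommand{\ee}{\mathbb E}
\newcommand{\Ptwo}{\mathcal P_2(\rr^3)}
\newcommand{\mean}[1]{\langle #1\rangle}
\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of the Inelastic Tanaka Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bolley and Carrillo that
inelastic Maxwell models contract the quadratic Wasserstein distance.
Every collision is the image of one reference collision by a
similarity, and two such similarities are compared by multiplying
complex numbers. The parallelogram law then yields the sharp constant
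at once for all restitution coefficients, cut-off cross sections and
mean velocities, with no use of angular coordinates.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the stability of solutions to the
homogeneous Boltzmann equation for inelastic Maxwell molecules,
\begin{equation}\label{BE}
\frac{\partial f}{\partial t}
=B\sqrt{\theta(f)}\;Q(f,f)+A\,\theta(f)^p\,\Delta_v f,
\qquad Q(f,f)=Q^+(f,f)-f,
\end{equation}
where $B>0$, $A\ge0$ and $0\le p<3/2$. The model with $A=0$ comes from
\cite{BCG}, and the heat bath was added in \cite{CCG}. The unknown
$f(t)$ is a probability measure on $\rr^3$, with mean velocity
$\mean f=\int v\,df$ and temperature
$\theta(f)=\frac13\int|v-\mean f|^2\,df$. The gain operator is
\begin{equation}\label{gain}
Q^+(f,f)=\iint_{\rr^3\times\rr^3}\Pi_{v,w}\,df(v)\,df(w),
\end{equation}
where $\Pi_{v,v}=\delta_v$ and, for $v\ne w$, $\Pi_{v,w}$ is the law of
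\begin{equation}\label{rule}
v'=\frac{v+w}{2}+\frac{1-e}{4}\,(v-w)+\frac{1+e}{4}\,|v-w|\,\sigma
\end{equation}
when $\sigma$ has density $b\big(\frac{v-w}{|v-w|}\cdot\sigma\big)$ on
$S^2$. Here $0<e\le1$ is the restitution coefficient and $b\ge0$ is
the cross section. We fix the unit vector $n=(1,0,0)$, assume the
cut-off normalization $\int_{S^2}b(n\cdot\sigma)\,d\sigma=1$, so that
$Q^+(f,f)$ has mass one, and set
\begin{equation}\label{gamma}
\bar b=\int_{S^2}(n\cdot\sigma)\,b(n\cdot\sigma)\,d\sigma,
\qquad
\gamma=\frac{3+e^2}{4}+\frac{1-e^2}{4}\,\bar b\ \le\ 1 .
\end{equation}
The constant cross section $b=1/(4\pi)$ has $\bar b=0$.

Solutions will be compared in the space $\Ptwo$ of probability
measures with finite second moment, by means of the Wasserstein
distance
\[
W_2(f,g)=\min\big\{\ee\,|V-X|^2\ :\ V\text{ has law }f,\
X\text{ has law }g\big\}^{1/2}.
\]
Tanaka \cite{Tanaka} discovered that this distance does not increase
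along the elastic equation; see also \cite[Section 7.5]{Vil03}. Whether
inelastic collisions contract it was asked in \cite{BisiCT,Vil06} and
settled by Bolley and Carrillo \cite{BC}. For constant $b$ they
transport one sphere onto another by a homothety or a translation. For
general $b$ they slice the spheres into circles, quote from
\cite{Vil03} a bound on the cost of transporting a circle onto another,
and expand the result as a function of the deviation angle.

The underlying coupling of two collisions has since been given several
forms in the elastic case. Fournier and Mischler \cite[Section 2.2]{FM}
shift the azimuth on one circle and obtain a pointwise bound for the
components orthogonal to the relative velocities; Heydecker
\cite[Lemma 6.1]{Hey} extends their construction to higher dimensions.
Fournier and Perthame \cite{FP} prove Tanaka's theorem by inserting
such a matching of the angles into an equation with doubled variables.
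The work closest to ours is that of Rousset \cite{Rousset}. He couples
the outgoing directions by the rotation in the plane of the two
incoming ones, passes to half sums and half differences of velocities,
and computes in spherical coordinates that an elastic collision never
increases the distance \cite[Lemma 2.7]{Rousset}.

We use the same variables and, for non collinear relative velocities,
the same joint law as Rousset; no novelty is claimed for either. The
simplification comes from writing the coupling as two \emph{linear}
maps applied to one random vector. In $\rr^3=\cc\times\rr$ they are
\[
(\zeta,r)\mapsto(\alpha\zeta,|\alpha|\,r)
\qquad\text{and}\qquad
(\zeta,r)\mapsto(\beta\zeta,|\beta|\,r),
\]
and their difference visibly has norm $|\alpha-\beta|$. This remark
takes the place of the lemmas on spheres and circles and of the
angular computations, and it needs no separate discussion of vanishing
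or opposite relative velocities. Since it applies to every vector of
$\rr^3$, it is also blind to the collision rule: $e$ and $b$ enter only
through the energy left after a single collision. In
Section~\ref{sec-gain} we obtain in this way
\[
W_2^2\big(Q^+(f,f),Q^+(g,g)\big)\le
\gamma\,W_2^2(f,g)+(1-\gamma)\,|\mean f-\mean g|^2
\]
for all $f,g\in\Ptwo$. This contains the two estimates of \cite{BC},
namely Proposition~3 (constant $b$) and Theorem~10 (equal mean
velocities), in the numbering of the arXiv version.

In Section~\ref{sec-flow} we deduce the contraction of the flow, with
and without diffusion, by the Duhamel argument of \cite{Vil03,BC}.
Section~\ref{sec-kac} treats the inelastic Kac model. The application
to homogeneous cooling states given in \cite{BC} is not revisited.

\section{Contraction of the gain operator}\label{sec-gain}

Let us first reduce all collisions to the one between the velocities
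$n$ and $-n$. By \eqref{rule}, its outcome is the random vector
\[
Z=\frac{1-e}{2}\,n+\frac{1+e}{2}\,\Sigma,
\]
where $\Sigma$ has density $b(n\cdot\sigma)$ on $S^2$, and
\begin{equation}\label{energy}
\ee\,|Z|^2=\frac{1+e^2}{2}+\frac{1-e^2}{2}\,\bar b=2\gamma-1 .
\end{equation}
By a \emph{similarity} we mean a linear map $S=\lambda O$ with
$\lambda\ge0$ and $O$ orthogonal. For any similarity $S$ such that
$Sn=(v-w)/2$,
\begin{equation}\label{repr}
\frac{v+w}{2}+SZ\ \text{ has law }\Pi_{v,w},
\qquad
\frac{v+w}{2}-SZ\ \text{ has law }\Pi_{w,v}.
\end{equation}
Indeed, if $v=w$ then $S=0$. Otherwise $\lambda=|v-w|/2$ and
$On=(v-w)/|v-w|$, so the first vector is \eqref{rule} with
$\sigma=O\Sigma$, which has the required density $b(On\cdot\sigma)$.
The second assertion is the first one applied to $w$, $v$ and $-S$.

We are thus free to choose the similarities, and the next lemma says
how.

\begin{lemma}\label{lem}
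For $h,k\in\rr^3$ there are similarities $S$ and $T$, depending
measurably on $(h,k)$, such that $Sn=h$, $Tn=k$ and
\[
|Sz-Tz|\le|h-k|\,|z|\qquad\text{for all }z\in\rr^3 .
\]
\end{lemma}

\begin{proof}
Write $\rr^3=\cc\times\rr$, so that $n=(1,0)$. Two vectors lie in a
plane, so $h=R(\alpha,0)$ and $k=R(\beta,0)$ for an orthogonal matrix
$R$ and some $\alpha,\beta\in\cc$. (For a measurable choice of the
columns of $R$, apply the Gram--Schmidt process to $h$, $k$ and the
canonical basis, skipping dependent vectors.) For $z=(\zeta,r)$ let
\[
Sz=R\,(\alpha\zeta,|\alpha|\,r),\qquad Tz=R\,(\beta\zeta,|\beta|\,r).
\]
These linear maps multiply all lengths by $|\alpha|$ and $|\beta|$
respectively, so they are similarities. They send $n$ to $h$ and $k$,
and
\begin{equation}\label{exact}
|Sz-Tz|^2=|h-k|^2\,|\zeta|^2+\big(|h|-|k|\big)^2\,r^2
\le|h-k|^2\,|z|^2
\end{equation}
by the triangle inequality.
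\end{proof}

\begin{theorem}\label{thm-gain}
For all $f$ and $g$ in $\Ptwo$, with $\gamma$ given by \eqref{gamma},
\begin{equation}\label{main}
W_2^2\big(Q^+(f,f),Q^+(g,g)\big)\le
\gamma\,W_2^2(f,g)+(1-\gamma)\,|\mean f-\mean g|^2 .
\end{equation}
\end{theorem}

\begin{proof}
Let $(V,X)$ and $(W,Y)$ be two copies of an optimal couple for
$W_2(f,g)$, with $(V,X)$, $(W,Y)$ and $Z$ independent. Set $D=V-X$ and
$D_*=W-Y$. Let $S$ and $T$ be given by Lemma~\ref{lem} for $h=(V-W)/2$
and $k=(X-Y)/2$, so that $h-k=(D-D_*)/2$. By \eqref{gain} and
\eqref{repr}, for either choice of sign the vectors
\[
\frac{V+W}{2}\pm SZ\qquad\text{and}\qquad\frac{X+Y}{2}\pm TZ
\]
have laws $Q^+(f,f)$ and $Q^+(g,g)$. We average the costs of these two
couplings. The parallelogram law, followed by the lemma and
\eqref{energy}, gives
\begin{align*}
W_2^2\big(Q^+(f,f),Q^+(g,g)\big)
&\le\ee\,\Big|\frac{D+D_*}{2}\Big|^2+\ee\,|SZ-TZ|^2\\
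&\le\ee\,\Big|\frac{D+D_*}{2}\Big|^2
+(2\gamma-1)\,\ee\,\Big|\frac{D-D_*}{2}\Big|^2 .
\end{align*}
Since $D$ and $D_*$ are independent and have the same law,
\[
\ee\,\Big|\frac{D\pm D_*}{2}\Big|^2
=\frac12\Big(W_2^2(f,g)\pm|\mean f-\mean g|^2\Big),
\]
and \eqref{main} follows.
\end{proof}

\begin{remark}\
\begin{enumerate}
\item The constants are sharp. If $g$ is a Dirac mass, then
$Q^+(g,g)=g$ and $T=0$, and both inequalities in the proof are
equalities. Averaging the two signs shows that $Q^+(f,f)$ has the same
mean as $f$, so the choice $g=\delta_{\mean f}$ gives
\begin{equation}\label{moments}
\mean{Q^+(f,f)}=\mean f,\qquad
\theta\big(Q^+(f,f)\big)=\gamma\,\theta(f).
\end{equation}
\item The collision rule was used only through \eqref{energy} and
\eqref{repr}, and the lemma holds in $\cc\times\rr^{d-2}$ with the same
proof. Hence \eqref{main} holds with $\gamma=(1+\ee|Z|^2)/2$ in any
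dimension $d\ge2$, for a deviation angle with any law, and for a square
integrable random restitution coefficient as in \cite{CCT}.
\end{enumerate}
\end{remark}

The identity in \eqref{exact} also determines the case of equality.
The following statement is not needed in the sequel. It is
\cite[Proposition 4]{BC} without the assumption that $g$ has a positive
density. The rigidity behind it goes back to \cite[Lemma 9.1]{Tanaka},
and a quantitative form is given in \cite{Rousset}.

\begin{proposition}
Let $f,g\in\Ptwo$ have the same mean velocity and the same temperature,
and assume that $g$ is not concentrated on a line. If equality holds in
\eqref{main}, then $f=g$.
\end{proposition}

\begin{proof}
The last coordinate of $Z$ is almost surely nonzero, so equality in
\eqref{exact} forces $\big||h|-|k|\big|=|h-k|$ almost surely. By
continuity this relation holds for any two points $(v,x)$ and $(w,y)$
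of the support $\Gamma$ of the law of $(V,X)$. Thus $v-w$ is a
nonnegative multiple of $x-y$ whenever $x\ne y$.

Choose three points $(v_i,x_i)$ in $\Gamma$ with $x_1,x_2,x_3$ not
collinear, and write $v_i-v_j=\lambda_{ij}(x_i-x_j)$. Summing around
the triangle,
\[
(\lambda_{12}-\lambda_{31})(x_1-x_2)
+(\lambda_{23}-\lambda_{31})(x_2-x_3)=0 .
\]
So the three ratios have a common value $\lambda\ge0$, and
$c=v_i-\lambda x_i$ does not depend on $i$. For any $(v,x)$ in
$\Gamma$, the point $x$ forms a nondegenerate triangle with two of the
$x_i$, and the same argument gives $v-\lambda x=c$. Hence
$V=\lambda X+c$ almost surely. Comparing temperatures and then means,
we find $\lambda=1$ and $c=0$.
\end{proof}

\section{Contractive estimates for the solutions}\label{sec-flow}

Given $E>0$, the time variable
$\tau=\frac BE\int_0^t\sqrt{\theta(f(s))}\,ds$ turns \eqref{BE} into
\begin{equation}\label{BEtau}
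\frac{\partial f}{\partial\tau}=E\,Q(f,f)+a(\tau)\,\Delta_vf,
\qquad a(\tau)=\frac{EA}{B}\,\theta(f(\tau))^{p-1/2},
\end{equation}
with $a=0$ if $A=0$. A solution is a continuous curve in $(\Ptwo,W_2)$
which satisfies \eqref{BEtau} when tested against bounded smooth
functions with bounded derivatives.

We need one standard fact, the convexity of the transport cost
\cite[Theorem 4.8]{Vil09}: if $\rho$ is a probability measure and
$(\mu_s)$, $(\nu_s)$ are measurable families of probability measures on
a Euclidean space, then
\begin{equation}\label{convex}
W_2^2\Big(\int\mu_s\,d\rho(s),\int\nu_s\,d\rho(s)\Big)
\le\int W_2^2(\mu_s,\nu_s)\,d\rho(s).
\end{equation}

\subsection{The equation without diffusion}

\begin{theorem}\label{thm-flow}
Let $f_1$ and $f_2$ solve \eqref{BEtau} with $A=0$ and initial data
$f_1^0,f_2^0\in\Ptwo$. Set $m=|\mean{f_1^0}-\mean{f_2^0}|$. Then, for
all $\tau\ge0$,
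\begin{equation}\label{flow}
W_2^2\big(f_1(\tau),f_2(\tau)\big)\le
{\rm e}^{-(1-\gamma)E\tau}\,W_2^2(f_1^0,f_2^0)
+\big(1-{\rm e}^{-(1-\gamma)E\tau}\big)\,m^2 .
\end{equation}
\end{theorem}

\begin{proof}
Variation of constants gives
\begin{equation}\label{duhamel}
f_i(\tau)={\rm e}^{-E\tau}f_i^0
+E\int_0^\tau{\rm e}^{-E(\tau-s)}\,Q^+\big(f_i(s),f_i(s)\big)\,ds,
\end{equation}
where the weights add up to one. By \eqref{moments} it follows that
$\mean{f_i(\tau)}$ is constant. Then \eqref{convex} and
Theorem~\ref{thm-gain} show that
$y(\tau)={\rm e}^{E\tau}\big[W_2^2(f_1(\tau),f_2(\tau))-m^2\big]$
satisfies
\begin{equation}\label{gronwall}
y(\tau)\le y(0)+\gamma E\int_0^\tau y(s)\,ds .
\end{equation}
By Gronwall's lemma $y(\tau)\le{\rm e}^{\gamma E\tau}y(0)$, which is
\eqref{flow}.
\end{proof}

\subsection{The equation with diffusion}

\begin{theorem}\label{thm-diff}
Estimate \eqref{flow} remains true for $A>0$ if $f_1^0$ and $f_2^0$
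have the same positive temperature.
\end{theorem}

\begin{proof}
Let $f$ be either solution, and let $G_{s,\tau}$ be the centered
Gaussian law with covariance matrix $\big(2\int_s^\tau a\big)I$. Tested
against ${\rm e}^{-i\xi\cdot v}$, equation \eqref{BEtau} becomes a
scalar linear equation with a source, whose solution reads
\begin{equation}\label{duhamel2}
f(\tau)={\rm e}^{-E\tau}\,G_{0,\tau}*f^0
+E\int_0^\tau{\rm e}^{-E(\tau-s)}\,
G_{s,\tau}*Q^+\big(f(s),f(s)\big)\,ds .
\end{equation}
Taking moments and using \eqref{moments}, we see that, as long as the
temperature is positive, the mean is constant and
\[
\frac{d\theta}{d\tau}
=-(1-\gamma)E\,\theta+\frac{2EA}{B}\,\theta^{p-1/2}.
\]
In particular $\theta(\tau)\ge{\rm e}^{-E\tau}\theta(0)$ never
vanishes. The right-hand side is locally Lipschitz on $(0,\infty)$, so
$f_1$ and $f_2$ have the same temperature at all times, and therefore
the same $G_{s,\tau}$. Convolution with a common law does not increase
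$W_2$, as one sees by adding the same independent vector to both
members of a couple. Hence \eqref{duhamel2} leads to \eqref{gronwall}
just as \eqref{duhamel} did.
\end{proof}

\begin{remark}
For constant $b$, $e<1$ and $E=8/(1-e^2)$ we have $(1-\gamma)E=2$, and
Theorems \ref{thm-flow} and \ref{thm-diff} are Theorems 5 and 8 of
\cite{BC}. In the latter, positivity of the temperature is implicit:
at $\theta=0$ the coefficient $a$ may be undefined, or the equation for
$\theta$ may have several solutions. For general $b$, $E=1$ and $m=0$,
Theorem~\ref{thm-flow} is estimate (4.2) of \cite{BC}. For $e=1$ we
have $\gamma=1$, which is Tanaka's theorem under cut-off.
\end{remark}

\section{The inelastic Kac model}\label{sec-kac}

For completeness we consider the one-dimensional model of \cite{PT},
also covered in \cite{BC}. Given $q>0$ and an angle $\omega$ uniform on
$[0,2\pi]$, let
\[
c=\cos\omega\,|\cos\omega|^q,\qquad s=\sin\omega\,|\sin\omega|^q,
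\qquad\gamma_q=\ee\,[c^2+s^2]<1 .
\]
Now $Q^+(f,f)$ is the law of $cV-sW$, where $V$ and $W$ have law $f$
and $V,W,\omega$ are independent. This rule is already linear, so it is
enough to use the same coefficients in both collisions, as is done for
a model of wealth exchange in \cite[Section 4.1]{CCT}.

\begin{proposition}
For all $f$ and $g$ in $\mathcal P_2(\rr)$,
\[
W_2^2\big(Q^+(f,f),Q^+(g,g)\big)\le\gamma_q\,W_2^2(f,g).
\]
Consequently, any two solutions of $\partial_tf=Q^+(f,f)-f$ satisfy
\[
W_2^2\big(f_1(t),f_2(t)\big)\le
{\rm e}^{-(1-\gamma_q)t}\,W_2^2(f_1^0,f_2^0).
\]
\end{proposition}

\begin{proof}
Take $(V,X)$, $(W,Y)$, $D$ and $D_*$ as in the proof of
Theorem~\ref{thm-gain}, independent of $\omega$. Since $cs$ is odd in
$\omega$, we have $\ee\,[cs]=0$. The couple $(cV-sW,\,cX-sY)$ therefore
has cost $\ee\,|cD-sD_*|^2=\gamma_q\,W_2^2(f,g)$. By \eqref{duhamel}
and \eqref{convex}, the function
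$y(t)={\rm e}^{t}\,W_2^2(f_1(t),f_2(t))$ then satisfies
\eqref{gronwall} with $\gamma E$ replaced by $\gamma_q$, and the second
estimate follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BisiCT} M. Bisi, J. A. Carrillo, G. Toscani,
Decay rates in probability metrics towards homogeneous cooling states
for the inelastic Maxwell model,
\emph{J. Stat. Phys.} 124 (2006), 625--653.

\bibitem{BCG} A. V. Bobylev, J. A. Carrillo, I. M. Gamba,
On some properties of kinetic and hydrodynamic equations for inelastic
interactions, \emph{J. Stat. Phys.} 98 (2000), 743--773.

\bibitem{BC} F. Bolley, J. A. Carrillo,
Tanaka theorem for inelastic Maxwell models,
\emph{Comm. Math. Phys.} 276 (2007), 287--314; arXiv:math/0604332.

\bibitem{CCG} J. A. Carrillo, C. Cercignani, I. M. Gamba,
Steady states of a Boltzmann equation for driven granular media,
\emph{Phys. Rev. E} 62 (2000), 7700--7707.

\bibitem{CCT} J. A. Carrillo, S. Cordier, G. Toscani,
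Over-populated tails for conservative-in-the-mean inelastic Maxwell
models, \emph{Discrete Contin. Dyn. Syst.} 24 (2009), 59--81;
arXiv:0801.2626.

\bibitem{FM} N. Fournier, S. Mischler,
Rate of convergence of the Nanbu particle system for hard potentials
and Maxwell molecules, \emph{Ann. Probab.} 44 (2016), 589--627;
arXiv:1302.5810.

\bibitem{FP} N. Fournier, B. Perthame,
Transport costs for PDEs: the coupling method,
\emph{EMS Surv. Math. Sci.} 7 (2020), 1--31; arXiv:1903.11349.

\bibitem{Hey} D. Heydecker,
Kac's process with hard potentials and a moderate angular singularity,
arXiv:2008.12943.

\bibitem{PT} A. Pulvirenti, G. Toscani,
Asymptotic properties of the inelastic Kac model,
\emph{J. Stat. Phys.} 114 (2004), 1453--1480.

\bibitem{Rousset} M. Rousset,
A $N$-uniform quantitative Tanaka's theorem for the conservative Kac's
$N$-particle system with Maxwell molecules, arXiv:1407.1965.

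\bibitem{Tanaka} H. Tanaka,
Probabilistic treatment of the Boltzmann equation of Maxwellian
molecules, \emph{Z. Wahrsch. Verw. Gebiete} 46 (1978), 67--105.

\bibitem{Vil03} C. Villani, \emph{Topics in Optimal Transportation},
Grad. Stud. Math. 58, Amer. Math. Soc., Providence, 2003.

\bibitem{Vil06} C. Villani, Mathematics of granular materials,
\emph{J. Stat. Phys.} 124 (2006), 781--822.

\bibitem{Vil09} C. Villani, \emph{Optimal Transport, Old and New},
Grundlehren Math. Wiss. 338, Springer, Berlin, 2009.

\end{thebibliography}

\end{document}
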